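\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 10in}]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\begin{document}

\title{\bf The oracle property of least squares in shape-constrained additive regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how far the least squares estimator of a component in a shape-constrained additive model lies from the oracle estimator that knows all other components. The components may be monotone, convex, concave, a combination of these, or affine, and the covariates may be dependent. If the pairwise design densities are H\"older continuous of order $1/2$, the two estimators differ by $n^{-1/2}$ up to logarithms, uniformly over bounded components. For an order $\gamma<1/2$ the distance is $n^{-(1+\gamma)/3}$ when some constraint is monotonicity alone, and $n^{-(2+\gamma)/5}$ otherwise. All three exponents are sharp. For convex components the bounds also hold uniformly on interior intervals. As consequences, each component adapts to its own complexity, and a convex component has the same pointwise limit law as in univariate regression.
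\end{abstract}

\section{Introduction}

Regression under qualitative restrictions has been studied since the 1950s, largely because least squares then needs no tuning parameter. The univariate theory is detailed. A monotone function is estimated at rate $n^{-1/3}$ and a convex one at rate $n^{-2/5}$, the pointwise limit laws are known, and the rates become nearly parametric when the truth has few constant or affine pieces; see \cite{RWD,GJW,CGS,GS15} and the survey \cite{GS18}. With several covariates, the usual way of trying to keep these properties is the additive model
\begin{equation}\label{model}
Y=\mu+\sum_{j=1}^d f_j^0(X_j)+\epsilon,\qquad \E f_j^0(X_j)=0,
\end{equation}
where $X=(X_1,\dots,X_d)\in[0,1]^d$ and each $f_j^0$ has a known shape \cite{Bacchetti,Meyer,CS}. The basic question is whether the joint fit estimates each component as well as it could if the others were given. This is called the oracle property.

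Earlier work on this question follows two lines. The first assumes smoothness. After Stone \cite{Stone} obtained univariate rates, oracle results were proved for two-step procedures in \cite{HKM,Wahl} and for penalized least squares by van de Geer and Muro \cite{GM}. Guo, Fan and Zhu \cite{GFZ} showed that a single least squares fit with two penalties recovers both parts of a semi-functional linear model at their own rates. In their setting the error in one component is orthogonal, in the population, to the space of the other. The two parts then interact only through a centered cross term, and the rough part does not slow down the simple one.

The second line assumes shapes. Mammen and Yu \cite{MY} proved an asymptotic oracle property when all components are smooth and strictly increasing. Chen and Samworth \cite{CS} treated nine shape constraints and proved consistency. Guntuboyina and Sen \cite{GS18} observed that the joint and oracle estimators coincide when the design is a Cartesian product, and left open how close they are for general designs and shapes. Han and Wellner \cite{HW} obtained adaptive risk bounds for independent covariates, and Ren \cite{Ren} recently derived limit laws for monotone components on a fixed lattice. For dependent covariates we know of no oracle result for a convex component, and of none that preserves adaptation for any shape.

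We answer this question by carrying the decoupling idea of \cite{GFZ,GM} over to shape constraints. There is no penalty to tune here, and dependence destroys orthogonality. What replaces orthogonality is oscillation. The error of a univariate shape-constrained fit has square-root cancellation on every interval, whatever the true function is. It is therefore nearly orthogonal to any function of bounded variation of another covariate.

The contributions are the following.
\begin{itemize}
\item For every combination of the nine constraints of \cite{CS}, we bound the distance between the joint and oracle estimators in finite samples, both in $L_2$ and pointwise. The components need only be bounded, the errors may be heteroscedastic, and $d$ may grow like a small power of $n$. Adaptive risk bounds and the limit law of a convex component follow.
\item We show that the rate is sharp up to logarithms. In particular, $1/2$ is the exact H\"older order of the design that is needed for a simple component to be estimated at a nearly parametric rate regardless of the others.
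\end{itemize}

Section \ref{prelim} defines the estimators and proves three deterministic lemmas. Section \ref{results} states the main results, Section \ref{sharp} gives the matching examples, and Section \ref{conclusion} concludes. The remaining proofs are in the Appendix.

\section{Preliminaries and Methodology}\label{prelim}

We observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$. The empirical and true means are $P_n$ and $P$, and $\ip{u}{v}=P_n(uv)$ has norm $\|\cdot\|_n$. A function attached to coordinate $j$ is always evaluated at $X_j$. For $u$ on $[0,1]$ we write $\|u\|_1=\int_0^1|u|$ and $\|u\|_V=\sup|u|+\mathrm{TV}(u)$. The length of an interval $I$ is $|I|$, and $\ell=\log n$.

The numbers $A\ge2$ and $\gamma\in(0,1/2]$ are fixed. Unless stated otherwise, positive constants $c,C$ depend only on them, and $n\ge C$. We write $a\lesssim b$ for $a\le Cb$, and
\[a\preceq b\quad\text{for}\quad a\le C(d\ell)^C\,b .\]

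\subsection{Shape constraints and estimators}

Each $f_j^0$ belongs to a known cone $\K_j$. It is one of the following nine: affine; nondecreasing; nonincreasing; convex; concave; or one of the four intersections of a monotone cone with the convex or concave cone. We call the second and third \emph{purely monotone}. Set
\begin{equation}\label{rate}
m=\begin{cases}1&\text{if some $\K_j$ is purely monotone},\\2&\text{otherwise},\end{cases}
\qquad r_n=n^{-\frac{m+\gamma}{2m+1}} .
\end{equation}
Thus $r_n\ge n^{-1/2}$, with equality when $\gamma=1/2$.

The joint estimator $(\hat\mu,\hat f_1,\dots,\hat f_d)$ is any minimizer of
\[\Big\|Y-\nu-\sum_j g_j\Big\|_n^2\qquad\text{over }\nu\in\mathbb R,\ g_j\in\K_j,\ P_ng_j=0 .\]
It exists because the fitted vectors form a polyhedral cone. The oracle estimator is
\[\tilde f_j=\mathop{\arg\min}_{g\in\K_j}\|f_j^0+\epsilon-g\|_n^2 ,\]
which is the univariate fit obtained when $\mu$ and all other components are known. Fits are interpolated linearly between design points and extended by constants outside their range. Every fit has at most two monotone pieces.

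We often decompose a function into intervals. Let $u$ be continuous and piecewise linear. Splitting the sets $\{u>t\}$ and $\{u<-t\}$, $t>0$, into their components gives a positive measure $\nu_u$ on signed intervals with
\begin{equation}\label{level}
u=\int\pm\one_I\,d\nu_u,\qquad |u|=\int\one_I\,d\nu_u,\qquad \int d\nu_u\le\|u\|_V .
\end{equation}

\subsection{A comparison inequality}

Define the oracle error $\Delta_j$ and the centered discrepancy $D_j$ by
\[\Delta_j=\tilde f_j-f_j^0,\qquad c_j=P_n\tilde f_j=P_n(f_j^0+\epsilon),\qquad D_j=\hat f_j-\tilde f_j+c_j .\]
Then $P_nD_j=0$. Since $\hat\mu=P_nY$, the joint residual is
\begin{equation}\label{resid}
\hat e=Y-\hat\mu-\sum_k\hat f_k=\epsilon-\sum_k(\Delta_k+D_k)+(d-1)P_n\epsilon .
\end{equation}
The next inequality contains no noise term. Only interactions between different components appear in it.

\begin{lemma}\label{compare}
Every minimizer satisfies $\|\sum_jD_j\|_n^2\le-\sum_{j\ne k}\ip{\Delta_k}{D_j}$.
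\end{lemma}
\begin{proof}
Each cone contains the constants. Optimality of the joint fit, tested against $\tilde f_j-c_j$, gives $\ip{\hat e}{D_j}\ge0$. Optimality of the oracle, tested against $\hat f_j+c_j$, gives $\ip{\epsilon-\Delta_j}{D_j}\le0$. Subtract, use \eqref{resid} and $P_nD_j=0$, and sum over $j$.
\end{proof}

\subsection{Oscillation of a univariate fit}\label{osc}

In this subsection and the next, $\K$ is one of the cones $\K_j$ and $x_1<\dots<x_n$ are fixed points in $[0,1]$. Let $N(I)$ count the points in $I$, and let $\sum_I$ be the sum over them. We assume that, for all intervals $I$,
\begin{equation}\label{count}
\Big|N(I)/n-\int_Ip\Big|\lesssim\sqrt{|I|\ell/n}+\ell/n ,
\end{equation}
where $1/A\le p\le A$ and $p$ is $\gamma$-H\"older with constant $A$. Call $I$ \emph{long} if $|I|\ge C_0\ell/n$. For a large constant $C_0$, each eighth of a long interval contains a number of points of order $n|I|$. Any other interval contains $O(\ell)$ points.

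If $\phi$ is convex on a long interval $J$, then
\begin{equation}\label{min}
-\inf_J\phi\lesssim N(J)^{-1}\textstyle\sum_J|\phi| .
\end{equation}
To see this, let $x$ lie in the left half of $J$, say. Choose design points $x',x''$ in the sixth and last eighths of $J$ at which $|\phi|$ is at most a constant times its average. Then $\phi(x')\le\lambda\phi(x)+(1-\lambda)\phi(x'')$ with $\lambda\ge1/8$, which gives \eqref{min}.

By reflection and change of sign, it suffices to consider the affine, nondecreasing, convex and convex nondecreasing cones. Let $g$ be the least squares fit to data $y$, and put
\[e=y-g,\qquad E(t)=\sum_{x_i\le t}e_i,\qquad H(t)=-\frac1n\sum_ie_i(x_i-t)_+ .\]
Then $E(x_n)=0$, and the right derivative of $nH$ is $-E$. For the last two cones, perturbing $g$ by multiples of $(x-t)_+$ gives the standard characterization (see \cite{GJW})
\begin{equation}\label{kkt}
H\ge0\ \text{ on }[x_1,x_n],\qquad H=0\ \text{ at every kink of }g .
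\end{equation}

Part (ii) below is a local version of Marshall's lemma. Its monotone case is due to Yang and Barber \cite{YB}. A global version for convex densities is due to D\"umbgen, Rufibach and Wellner \cite{DRW}.

\begin{lemma}\label{marshall}
Let $y_i=f(x_i)+\epsilon_i$, where $f\in\K$, $|f|\le A$, and $|\sum_I\epsilon|\lesssim\ell\sqrt{N(I)}$ for all intervals $I$. Then the fit $g$ and its error $\Delta=g-f$ satisfy:
\begin{itemize}
\item[(i)] $\|g\|_V\preceq1$;
\item[(ii)] $|\sum_I\Delta|\preceq\sqrt{N(I)}$ for all intervals $I$, and $\|\Delta\|_n^2\preceq n^{-1/2}$;
\item[(iii)] $P_n|\Delta|\preceq n^{-m/(2m+1)}$;
\item[(iv)] $|\ip{\Delta}{\pi}|\preceq r_n$ for all $\pi$ whose supremum norm and $\gamma$-H\"older constant are at most $1$.
\end{itemize}
\end{lemma}
\begin{proof}
For the affine cone, the normal equations and summation by parts give $\max_i|\Delta(x_i)|\preceq n^{-1/2}$, which implies all four claims. For the other cones put $\phi=f-g$, so that $e=\phi+\epsilon$, and let $B=\max|y_i|\preceq1$.

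\emph{The nondecreasing cone.} Here $|g|\le B$, which gives (i). On a maximal block where $g$ is constant, $e$ has total sum zero, nonnegative sums over initial segments, and nonpositive sums over final segments. Also $\phi$ is nondecreasing on the block. If $I$ lies in the block, then $\sum_I\phi$ lies between the sums of $\phi$ over its first and its last $N(I)$ points. Hence $|\sum_I\phi|\preceq\sqrt{N(I)}$. A general interval consists of at most two such parts and a union of whole blocks, over which $\sum\phi=-\sum\epsilon$. This proves the first claim in (ii).

\emph{The convex cones, part (i).} Call $t$ a knot if it is a kink, or $t=x_n$, or $t=x_1$ and $H(x_1)=0$. If $x_1$ is not a knot, then the cone is convex nondecreasing and $g$ is constant up to the first knot. At a knot $x_k$, \eqref{kkt} gives $E(x_k-)\ge0\ge E(x_k)$. Therefore
\begin{equation}\label{knot}
e_k\le0,\qquad |E(x_k)|\le|e_k| .
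\end{equation}
The minimum of $g$ is attained at a knot, so $g\ge-B$.

If $g$ is constant, it equals the mean of $y$. Otherwise its last affine piece $[a,x_n]$ begins at a knot. Put $\lambda_i=(x_i-a)_+/(x_n-a)$. We have $\sum\lambda_ie_i=0$ and $g(x_i)+B\ge\lambda_i(g(x_n)+B)$, so
\[g(x_n)+B\le2B\sum\lambda_i\Big/\sum\lambda_i^2\preceq1 .\]
The last step uses \eqref{count} if the piece is long, and $\lambda_n=1$ otherwise. Reflection or monotonicity bounds $g(x_1)$. This proves (i), and shows that $|E|\preceq1$ at every knot and at $x_1$.

\emph{The convex cones, part (ii).} Let $[a,b]$ be a maximal affine piece of $g$. If it is not long, then $\sum_{[a,b]}|\phi|\preceq1$, so assume that it is long. The function $\phi$ is convex on it.

Suppose that $a$ is a knot, and that $\phi$ is nonnegative and nonincreasing on $[a,t]$ for a design point $t>a$. From $\int_a^tE=-nH(t)\le0$ we obtain
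\[\frac1{t-a}\int_a^t\sum_{(a,s]}\phi\;ds\preceq\sqrt{N((a,t])} .\]
The left side is at least half the sum of $\phi$ over the first half of $(a,t]$. If $(a,t]$ is long, that sum is at least $c\sum_{(a,t]}\phi$, by monotonicity. If it is not long, then $\sum_{(a,t]}\phi\preceq1$. In both cases $\sum_{(a,t]}\phi\preceq\sqrt{N((a,t])}$.

In the same way, $\int_t^bE=nH(t)\ge0$ gives this bound on every $[t,b]$ where $\phi$ is nonnegative and nondecreasing. If $a$ is not a knot, then $\phi$ is nondecreasing on the whole piece and only this second bound is needed. On each of its two monotone parts, $\phi_+$ takes its largest values at the outer end. Consequently
\[\textstyle\sum_I\phi_+\preceq\sqrt{N(I)}\qquad\text{for all }I\subset[a,b].\]
Next, $\sum_{(a,b]}\phi=E(b)-E(a)-\sum_{(a,b]}\epsilon$. With the last display this gives $\sum_{[a,b]}|\phi|\preceq\sqrt{N([a,b])}$. By \eqref{min}, $\phi_-\preceq N([a,b])^{-1/2}$ on the piece. Hence $\sum_I\phi_-\preceq\sqrt{N(I)}$ for $I\subset[a,b]$ as well.

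A general interval consists of at most two parts inside pieces and an interval $(a,b]$ between two knots. On the latter we again use $\sum\phi=E(b)-E(a)-\sum\epsilon$. This proves the first claim in (ii). For every cone, the second claim follows by summation by parts, because $\Delta$ has partial sums $\preceq\sqrt n$ and $\|\Delta\|_V\preceq1$.

\emph{Part (iii).} Let $\bar f$ be constant (monotone case) or affine (convex case) on each of $s$ intervals that partition $[0,1]$. The design points split into at most $3s$ intervals on which $g-\bar f$ has constant sign. By (ii) and the Cauchy--Schwarz inequality,
\[P_n|\Delta|\preceq\sqrt{s/n}+P_n|f-\bar f| .\]
For monotone $f$, take $s=\lceil n^{1/3}\rceil$ equal intervals, so that $P_n|f-\bar f|\lesssim1/s$.

For convex $f$, take $M=\lceil n^{1/5}\rceil$. Divide each interval $[2^{-l-1},2^{-l}]$, $1\le l\le\log_2n$, and its mirror image into $M$ equal cells, and interpolate $f$ linearly. The slopes of $f$ on such an interval are $O(2^l)$, so the maximal errors of its cells add up to $O(1/M)$. Each cell has empirical mass $O(1/M)$, and the two remaining end intervals have mass $O(\ell/n)$. Thus $s\preceq M$ and $P_n|f-\bar f|\preceq M^{-2}$, which gives the rate $n^{-2/5}$.

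\emph{Part (iv).} Let $\pi_l$ be the Lebesgue average of $\pi$ over dyadic intervals of length $2^{-l}$, and let $\pi_{-1}=0$. By (ii), $|\ip{\Delta}{\pi_l-\pi_{l-1}}|\preceq2^{l(1/2-\gamma)}n^{-1/2}$. By (iii), $|\ip{\Delta}{\pi-\pi_L}|\preceq2^{-L\gamma}n^{-m/(2m+1)}$. Choose $2^L\asymp n^{1/(2m+1)}$ and sum over $l\le L$.
\end{proof}

\subsection{Stability of a univariate fit}

Convex least squares on a regular grid is Lipschitz in the supremum norm \cite{WS}. We need a version in which the perturbation is small only after averaging. Put $h=n^{-1/2}$.

\begin{lemma}\label{stable}
Let $g,\tilde g$ be the fits to $y,\tilde y$. Suppose that $w=y-\tilde y$ satisfies $|P_n(w\one_I)|\le\eta(|I|+h)$ for all intervals $I$.
\begin{itemize}
\item[(i)] For the nondecreasing cone, $g(x)\le\tilde g(x+h)+C\eta$ for $0\le x\le1-h$.
\item[(ii)] If $\K$ is not purely monotone and $0<\rho<1/2$, then
\[\sup_{[\rho,1-\rho]}|g-\tilde g|\le C_\rho\big\{\eta+\|g-\tilde g\|_n+h(\|g\|_n+\|\tilde g\|_n)\big\}\qquad\text{for }n\ge C_\rho .\]
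\end{itemize}
\end{lemma}
\begin{proof}
(i) Choose design points $x\le x_i<x_k\le x+h$ with $x_k-x_i\ge h/2$. Over any interval containing both, the average of $w$ is $O(\eta)$. The max--min formula for isotonic regression \cite{RWD} gives
\[g(x_i)\le\max_{a\le i}\min_{b\ge k}\frac{y_a+\dots+y_b}{b-a+1}\le\max_{a\le k}\min_{b\ge k}\frac{\tilde y_a+\dots+\tilde y_b}{b-a+1}+C\eta=\tilde g(x_k)+C\eta .\]
Monotonicity of the two fits completes the proof.

(ii) The affine case is immediate, so let the fits be convex. Constants may now depend on $\rho$. A convex function is bounded below by \eqref{min}, and it is at least its value at $x$ on one side of $x$. Hence $|g|\lesssim\|g\|_n$ on $[\rho/4,1-\rho/4]$, and similarly for $\tilde g$. On $J=[\rho/2,1-\rho/2]$, the function $v=g-\tilde g$ is therefore bounded by $\Lambda$ and is $\Lambda$-Lipschitz, with $\Lambda\lesssim\|g\|_n+\|\tilde g\|_n$.

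Let $G(t)=P_n[(v-w)(x-t)_+]$, the difference of the functions $H$ of the two fits. By \eqref{kkt},
\begin{equation}\label{sign}
v\text{ is concave on intervals where }G>0,\qquad v\text{ is convex on intervals where }G<0 .
\end{equation}
Let $\chi(x)$ be the distance from $x$ to the complement of $J$, and let $x^*$ maximize $\chi|v|$. After exchanging the fits if necessary, $V=v(x^*)\ge0$. Put $\varrho=\kappa\chi(x^*)$ for a small constant $\kappa\le1/11$. Then $|v|\le1.1V$ on $U=[x^*-\varrho,x^*+\varrho]$. It suffices to show that
\[\varrho V\lesssim\eta+\|v\|_n+\Lambda h .\]
We may assume $\varrho\ge10h$ and $V\ge10\Lambda h$, and that $V$ exceeds a large multiple of $\eta$. The claim also holds if $v\ge0.4V$ on an interval of length $\varrho/10$, since then $\varrho V^2\lesssim\|v\|_n^2$. We assume that there is no such interval and derive a contradiction.

There is a point $z$ with $|z-x^*|\le\varrho/2$, $v(z)\ge V$ and $G(z)\ge0$. Indeed, if $G(x^*)\ge0$ we take $z=x^*$. Otherwise, by \eqref{sign}, $v$ stays at least $V$ on one side of $x^*$ until $G$ reaches zero. This must happen within distance $\varrho/2$.

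Suppose that $G'(z+)\ge0$. Taylor's formula gives, for $t>z$,
\begin{equation}\label{taylor}
G(t)\ge P_n\big[(v-w)\,|t-x|\,\one_{(z,t]}\big].
\end{equation}
If $G'(z+)<0$, the same inequality holds for $t<z$ with the interval $(t,z]$, and we argue to the left instead. When $L=t-z\ge h$, the contribution of $w$ to \eqref{taylor} is at most $\int_0^L\eta(s+h)\,ds\le2\eta L^2$ in absolute value. Since $v\ge0.9V$ on $[z,z+h]$, we get $G(z+h)\ge(cV-2\eta)h^2>0$.

Let $t$ be the first zero of $G$ in $U$ after $z+h$, or the right end of $U$ if there is none. Then $v$ is concave on $[z+h,t]$ and $v(t)\ge-1.1V$. Therefore
\[v(x)\ge(0.9-2\lambda)V\quad\text{on }[z,t],\qquad\text{where }\lambda=(x-z)/L .\]
In particular $v\ge0.4V$ on an interval of length $L/4$. This forces $L<\varrho/2$, so $G(t)=0$. But $\int_0^1(0.9-2\lambda)(1-\lambda)\,d\lambda=7/60$. By \eqref{taylor}, \eqref{count} and the continuity of $p$,
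\[0=G(t)\ge VL^2\big\{\tfrac7{60}p(z)-C\kappa^\gamma-o(1)\big\}-2\eta L^2>0\]
for small $\kappa$. This is the required contradiction.
\end{proof}

\section{Main results}\label{results}

We work under three assumptions.

\begin{assumption}[Error assumption]\label{A1}
$\E[\epsilon\mid X]=0$ and $\E[\exp(|\epsilon|/A)\mid X]\le2$.
\end{assumption}

The law of the error may depend on all the covariates.

\begin{assumption}[Design assumption]\label{A2}
(1) Each pair $(X_j,X_k)$, $j\ne k$, has a density on $[0,1]^2$ that is at most $A$ and is $\gamma$-H\"older with constant $A$. (2) Each marginal density is at least $1/A$. (3) $\E(\sum_ju_j(X_j))^2\ge A^{-1}\sum_j\operatorname{Var}u_j(X_j)$ for all square integrable $u_j$.
\end{assumption}

Condition (3) is the usual identifiability condition for additive models \cite{Stone,Wahl}. Given (1), it holds for some constant whenever the joint density is bounded away from zero. Lipschitz densities satisfy (1) with $\gamma=1/2$.

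\begin{assumption}[Shape assumption]\label{A3}
$f_j^0\in\K_j$ and $|f_j^0|\le A$ for every $j$.
\end{assumption}

Jumps, kinks and flat stretches are allowed. The estimator uses neither $A$ nor $\gamma$.

Theorem \ref{thm1} compares the joint and oracle estimators globally, and Theorem \ref{thm2} compares them pointwise. Recall $r_n$ from \eqref{rate}.

\begin{theorem}\label{thm1}
There are $c,C>0$, depending only on $A$ and $\gamma$, with the following property. Let Assumptions \ref{A1}--\ref{A3} hold, let $n\ge C$ and $2\le d\le n^c$, and put $\delta_n=C(d\log n)^Cr_n$. With probability at least $1-Cd^2n^{-1/3}$, every minimizer satisfies
\[\|\hat f_j-\tilde f_j\|_n+\|\hat f_j-\tilde f_j\|_{L_2(P)}\le\delta_n,\qquad j=1,\dots,d .\]
\end{theorem}

\begin{theorem}\label{thm2}
Fix $\rho\in(0,1/2)$ and let $C$ depend also on $\rho$. On the event of Theorem \ref{thm1}, the following hold.
\begin{itemize}
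\item[(i)] If $\K_j$ is not purely monotone, then $\sup_{[\rho,1-\rho]}|\hat f_j-\tilde f_j|\le\delta_n$.
\item[(ii)] If $\K_j$ is the nondecreasing cone and $n^{-1/2}\le x\le1-n^{-1/2}$, then
\[\tilde f_j(x-n^{-1/2})-\delta_n\le\hat f_j(x)\le\tilde f_j(x+n^{-1/2})+\delta_n .\]
The nonincreasing case is symmetric.
\end{itemize}
\end{theorem}

The first consequence is that each component adapts to its own complexity.

\begin{corollary}\label{cor1}
On the event of Theorem \ref{thm1},
\[\|\hat f_j-f_j^0\|_n\le2\|f_j^0-\bar f\|_n+C(d\log n)^C\big(\sqrt{s/n}+r_n\big)\]
for every $s\ge1$ and every $\bar f$ with at most $s$ pieces. The pieces are constant if $\K_j$ is purely monotone, and affine otherwise.
\end{corollary}

The second consequence uses the following univariate theorem. Let the design be uniform on $[0,1]$ and the errors be independent $\mathcal N(0,\sigma^2)$. Let $f$ be convex and twice continuously differentiable near $x_0\in(0,1)$, with $f''(x_0)>0$. Then the convex least squares estimator $g$ satisfies
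\begin{equation}\label{gjw}
n^{2/5}\{g(x_0)-f(x_0)\}\ \xrightarrow{\ d\ }\ \{\sigma^4f''(x_0)/24\}^{1/5}\,\mathbb H''(0),
\end{equation}
where $\mathbb H$ is the invelope of $t\mapsto\int_0^tW+t^4$ and $W$ is two-sided Brownian motion. This is due to Groeneboom, Jongbloed and Wellner \cite{GJW}; see \cite{DHS} for random design.

\begin{corollary}\label{cor2}
Fix a model satisfying Assumptions \ref{A1}--\ref{A3} in which $\K_j$ is the convex cone, and suppose that $m=2$ or $\gamma>1/5$. Then $n^{2/5}\sup_{[\rho,1-\rho]}|\hat f_j-\tilde f_j|\to0$ in probability for every $\rho\in(0,1/2)$.

In particular, suppose that $X_j$ is marginally uniform, that $\epsilon\sim\mathcal N(0,\sigma^2)$ is independent of $X$, and that $f_j^0$ satisfies the conditions above at $x_0$. Then \eqref{gjw} holds with $g=\hat f_j$ and $f=f_j^0$.
\end{corollary}

\begin{remark}
Let $\gamma=1/2$ and let $d$ be fixed. A component with $s$ pieces then has squared error of order $s/n$, up to logarithms. This holds even if another component, with a correlated covariate, has squared error of order $n^{-2/3}$. Likewise, a convex component keeps its $n^{-2/5}$ limit law next to monotone components that are estimated only at rate $n^{-1/3}$.
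\end{remark}

\section{Sharpness of the rate}\label{sharp}

We give two examples with $d=2$, uniform marginals, and standard Gaussian errors independent of $X$. Each of the nine cones contains $2x-1$ or $1-2x$. Let $a_j$ denote such an element of $\K_j$.

\subsection{The case where the design is rough}

When $\gamma<1/2$, the design density can oscillate in step with the bias of the second fit. This passes the bias on to the first component.

\begin{theorem}\label{thm3}
Let $0<\gamma<1/2$. Suppose that $\K_2$ is the nondecreasing cone if $m=1$, and the convex cone if $m=2$. Let $f_1^0\in\K_1$ be arbitrary with $\int f_1^0=0$ and $|f_1^0|\le1$. There are constants $A,C$ and, for each large $n$, a design density and a function $f_2^0$ satisfying Assumptions \ref{A1}--\ref{A3}, such that
\[\mathbb P\big(\|\hat f_1-\tilde f_1\|_n\ge r_n(\log n)^{-C}\big)\to1 .\]
\end{theorem}

Take $f_1^0=0$. The oracle error is then $n^{-1/2}$ up to logarithms, while the joint error is larger by a power of $n$. So adaptation, uniformly in the other component, fails for every $\gamma<1/2$. Similarly, if $m=1$ and $\gamma<1/5$, the discrepancy of a convex component can exceed $n^{-2/5}$ by a power of $n$.

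\subsection{The case where the design is smooth}

Further smoothness does not improve on $n^{-1/2}$.

\begin{theorem}\label{thm4}
Let $\K_1,\K_2$ be any two of the nine cones, let $f_j^0=a_j$, and let $X$ have density $1+a_1(x_1)a_2(x_2)/2$. There is $c>0$ such that, for all large $n$,
\[\mathbb P\Big(\max_{j=1,2}\|\hat f_j-\tilde f_j\|_n\ge cn^{-1/2}\Big)\ge1/3 .\]
\end{theorem}

\section{Conclusion}\label{conclusion}

Untuned least squares has the oracle property in shape-constrained additive models with dependent covariates. Its worst-case distance from the oracle is $r_n$ up to logarithms, and this is the parametric rate exactly when the H\"older order of the design reaches $1/2$. The cause is the oscillation of univariate fits, which plays the part that orthogonality plays in \cite{GFZ}. We have not optimized the powers of $\log n$ and $d$, and we do not treat the non-Gaussian likelihoods of \cite{CS}.

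\appendix
\section{Appendix}

An event has \emph{overwhelming probability} if its failure probability can be made at most $n^{-K}$, for any prescribed $K$, by enlarging the constants. Apply Bernstein's inequality to intervals with endpoints in $n^{-1}\mathbb Z$, and bracket general intervals by these. With overwhelming probability, \eqref{count} then holds for each coordinate, and
\begin{equation}\label{rect}
|(P_n-P)(X_j\in I,\,X_k\in J)|\preceq\sqrt{|I||J|/n}+1/n
\end{equation}
for all $j\ne k$ and all intervals $I,J$. Bernstein's inequality, applied conditionally on the design, also gives the noise condition of Lemma \ref{marshall} for each coordinate. Unconditionally it gives $|c_j|+|P_n\epsilon|\preceq n^{-1/2}$. We work on these events, so Lemma \ref{marshall} applies to every $\Delta_j$.

Integrate \eqref{rect} against the measures in \eqref{level}, and use $\int\sqrt{|I|}\,d\nu_u\le\sqrt{\|u\|_V\|u\|_1}$. For $j\ne k$, and for $u,v$ that are continuous piecewise linear or indicators of intervals, this gives
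\begin{equation}\label{prod}
|(P_n-P)\,u(X_j)v(X_k)|\preceq\sqrt{\|u\|_V\|u\|_1\|v\|_V\|v\|_1/n}+\|u\|_V\|v\|_V/n .
\end{equation}

\subsection{Near orthogonality}

\begin{lemma}\label{cross}
With overwhelming probability, for all $j\ne k$ and all intervals $I$,
\[|P_n[\Delta_k(X_k)\one_I(X_j)]|\preceq r_n|I|+1/n .\]
\end{lemma}
\begin{proof}
Every $I$ is a disjoint union of $O(1+\sqrt n|I|)$ intervals of length at most $n^{-1/2}$ with endpoints in $n^{-1}\mathbb Z$, and at most two remainders with $O(\ell)$ observations each. The remainders contribute $\preceq1/n$. By a union bound, it suffices to treat one fixed $I$ with $|I|\le n^{-1/2}$.

The function $\pi(z)=\mathbb P(X_j\in I\mid X_k=z)$ has supremum norm and $\gamma$-H\"older constant $O(|I|)$. So $|\ip{\Delta_k}{\pi}|\preceq r_n|I|$ by Lemma \ref{marshall}(iv). With $\xi_i=\one_I(X_{ij})-\pi(X_{ik})$, it remains to prove
\begin{equation}\label{goal}
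\Big|\sum_i\Delta_k(X_{ik})\xi_i\Big|\preceq1 .
\end{equation}

We first remove the dependence between $\Delta_k$ and $\xi$. Set $\epsilon_i^*=\epsilon_i$ if $X_{ij}\notin I$. Otherwise draw $\epsilon_i^*$ afresh from the law of $\epsilon$ given $X_k=X_{ik}$ and $X_j\notin I$. Condition on $(X_{ik})_{i\le n}$. The $\epsilon_i^*$ are then independent, centered and subexponential. They are also independent of $\xi$, since the law of $\epsilon_i^*$ is the same for both values of $\one_I(X_{ij})$.

Let $\Delta^*$ be the error of the univariate fit to $f_k^0+\epsilon^*$. Lemma \ref{marshall} applies to it with overwhelming probability. Bernstein's inequality, now also conditional on $\epsilon^*$, gives
\[\Big|\sum_i\Delta^*(X_{ik})\xi_i\Big|\preceq\sqrt{n|I|\,\|\Delta^*\|_n^2}+1\preceq1 .\]

The function $u=\Delta_k-\Delta^*$ is a difference of two fits, so $\|u\|_V\preceq1$. Put $s=\sqrt n\|u\|_n$, and let $\zeta$ denote either $\xi$ or $\epsilon-\epsilon^*$. Given $(X_{ik})_i$, the $\zeta_i$ are independent and centered, with $\E|\zeta_i|^q\le|I|\,q!\,C^q$ for $q\ge2$. With overwhelming probability, for all intervals $J$,
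\[\Big|\sum_{X_{ik}\in J}\zeta_i\Big|\preceq\sqrt{n|I|\,P_n(X_k\in J)}+1 .\]
By \eqref{level} and the Cauchy--Schwarz inequality,
\begin{equation}\label{uz}
\Big|\sum_iu(X_{ik})\zeta_i\Big|\preceq\sqrt{\sqrt n\,P_n|u|}+1\le\sqrt s+1 .
\end{equation}
Both fits are projections onto the same convex set, so $s^2\le\sum_iu(X_{ik})(\epsilon_i-\epsilon_i^*)$. Now \eqref{uz} with $\zeta=\epsilon-\epsilon^*$ gives $s\preceq1$. Then \eqref{uz} with $\zeta=\xi$ proves \eqref{goal}.
\end{proof}

\subsection{Separating the components}

Put $R^2=\sum_j\|D_j\|_n^2$. We have $\sup|D_j|\le\sqrt nR$, every fit has at most two monotone pieces, and all design spacings are $O(\ell/n)$. Therefore
\begin{equation}\label{Dnorms}
\|D_j\|_V\preceq1+\sqrt nR,\qquad \|D_j\|_1^2\le\int_0^1D_j^2\preceq R^2 .
\end{equation}

\begin{lemma}\label{angle}
If $d\le n^c$, then with probability at least $1-Cd^2n^{-1/3}$ every minimizer satisfies $R^2\preceq\|\sum_jD_j\|_n^2+1/n$.
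\end{lemma}
\begin{proof}
With the stated probability, no observation has two coordinates within $n^{-2/3}$ of $\{0,1\}$. We work also on this event. Write
\[\mathcal E=n^{-1/6}R^2+n^{-1/4}R^{3/2}+n^{-1/2}R+n^{-1}.\]

\emph{Step 1: the population cross terms.} Divide $[0,1]$ into $\lceil n^{3/4}\rceil$ equal bins. Let $\bar D_j$ equal the empirical mean of $D_j$ on each bin. By \eqref{count}, the true and empirical masses of the bins have ratio $1+o(1)$, uniformly. Since $P_nD_j=0$,
\[P\bar D_j^2\le(1+o(1))\|D_j\|_n^2,\qquad |P\bar D_j|\le o(1)\|D_j\|_n .\]
Assumption \ref{A2}(3) gives $\sum_{j\ne k}P(\bar D_j\bar D_k)\ge-(1-A^{-1}+o(1))R^2$. Moreover $\|D_j-\bar D_j\|_1\le n^{-3/4}\|D_j\|_V$. The pairwise densities are bounded, so \eqref{Dnorms} yields
\[|P(D_jD_k)-P(\bar D_j\bar D_k)|\preceq(n^{-3/4}+n^{-1/4}R)R\le\mathcal E .\]

\emph{Step 2: the empirical cross terms.} The joint fit might have spikes at the boundary, and we treat them separately. Put $B=C(1+R+\max_j\sup|\tilde f_j-c_j|)$. By \eqref{min}, we can choose $C\ge1$ so that every convex $\hat f_j$ is at least $-B$ and every concave one is at most $B$.

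Let $T_j$ be $\hat f_j$ minus its truncation to $[-B,B]$, and let $S_j=D_j-T_j$. Then
\[|S_j|\le|D_j|,\qquad|T_j|\le|D_j|,\qquad\|S_j\|_V\preceq1+R,\qquad\|T_j\|_V\lesssim\sqrt nR .\]
We have $D_jD_k=S_jD_k+T_jS_k+T_jT_k$. By \eqref{prod} and \eqref{Dnorms},
\[|(P_n-P)(S_jD_k+T_jS_k)|\preceq R\sqrt{\frac{(1+R)(1+\sqrt nR)}n}+\frac{(1+R)(1+\sqrt nR)}n\lesssim\mathcal E .\]

For $t>0$, the sets $\{T_j>t\}$ and $\{T_j<-t\}$ have together at most two components, and each component contains $0$ or $1$. For intervals $I,J$ of this kind,
\begin{equation}\label{corner}
|(P_n-P)(X_j\in I,\,X_k\in J)|\preceq n^{-1/6}\sqrt{(|I|+1/n)(|J|+1/n)} .
\end{equation}
Indeed, if both lengths are at most $n^{-2/3}$, the rectangle contains no observation and has probability $O(|I||J|)$. Otherwise the square root is at least $n^{-5/6}$, and \eqref{rect} applies. By Chebyshev's inequality and \eqref{Dnorms},
\[\int\sqrt{|I|+1/n}\;d\nu_{T_j}\preceq\int_0^{\sqrt nR}\big\{\min(1,R/t)+n^{-1/2}\big\}\,dt\preceq R .\]
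Integrating \eqref{corner} therefore gives $|(P_n-P)(T_jT_k)|\preceq n^{-1/6}R^2$.

The two steps together show that
\[\Big\|\sum_jD_j\Big\|_n^2=R^2+\sum_{j\ne k}P_n(D_jD_k)\ge(A^{-1}-o(1))R^2-C(d\ell)^C\mathcal E .\]
For small $c$ we have $(d\ell)^Cn^{-1/6}\to0$. Young's inequality then bounds the last term by $R^2/(2A)+C'(d\ell)^{C'}/n$, which proves the lemma.
\end{proof}

\subsection{Proofs of the results in Section \ref{results}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Integrate the bound of Lemma \ref{cross} against $\nu_{D_j}$. By \eqref{Dnorms} and $r_n\ge n^{-1/2}$,
\[|\ip{\Delta_k}{D_j}|\preceq r_n\|D_j\|_1+\|D_j\|_V/n\preceq r_nR+1/n .\]
Lemmas \ref{compare} and \ref{angle} give $R^2\preceq r_nR+1/n$, and so $R\preceq r_n$. Finally $\hat f_j-\tilde f_j=D_j-c_j$ with $|c_j|\preceq n^{-1/2}$. The bound in $L_2(P)$ follows from \eqref{Dnorms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
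We now have $\|D_k\|_1\preceq r_n$ and $\|D_k\|_V\preceq\sqrt n\,r_n$. For $k\ne j$, the bounded density and \eqref{prod} give
\[|P_n[D_k\one_I(X_j)]|\preceq r_n\big(|I|+\sqrt{|I|h}+h\big)\lesssim r_n(|I|+h).\]
The function $\hat f_j$ is the univariate fit to $y=\hat f_j+\hat e$, and $\tilde f_j$ is the fit to $\tilde y=f_j^0+\epsilon$. By \eqref{resid},
\[y-\tilde y=-\sum_{k\ne j}(\Delta_k+D_k)+(d-1)P_n\epsilon-c_j .\]
Together with Lemma \ref{cross}, this shows that Lemma \ref{stable} applies with $\eta\preceq r_n$. Also $\|\hat f_j\|_n+\|\tilde f_j\|_n\preceq1$. Claim (i) follows from Lemma \ref{stable}(ii) and Theorem \ref{thm1}. Claim (ii) follows from Lemma \ref{stable}(i), used once with each order of the two fits.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
Let $u=\tilde f_j-\bar f$. On the design points, each of $\{u>t\}$ and $\{u<-t\}$ is a union of at most $2s$ intervals. By Lemma \ref{marshall}(ii),
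\[|\ip{\Delta_j}{u}|\preceq\sqrt{s/n}\int_0^{\sqrt n\|u\|_n}\sqrt{P_n(|u|>t)}\,dt\preceq\sqrt{s/n}\,\|u\|_n .\]
Since $\|u\|_n^2=\ip{\Delta_j}{u}+\ip{f_j^0-\bar f}{u}$, we get $\|u\|_n\le\|f_j^0-\bar f\|_n+C(d\ell)^C\sqrt{s/n}$. The triangle inequality and Theorem \ref{thm1} prove Corollary \ref{cor1}.

Under the conditions of Corollary \ref{cor2}, $(m+\gamma)/(2m+1)>2/5$. Apply Theorem \ref{thm2}(i), and apply \eqref{gjw} to $\tilde f_j$.
\end{proof}

\subsection{Proofs of the results in Section \ref{sharp}}

Since $a_1\in\K_1$, optimality gives $\ip{\hat e}{a_1}\le0$. By \eqref{resid},
\begin{equation}\label{lower}
\ip{D_1+D_2}{a_1}\ge-\ip{\Delta_2}{a_1}+\ip{\epsilon-\Delta_1}{a_1}+(P_n\epsilon)(P_na_1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use a hypercube of perturbations, as in Assouad's method. Fix a smooth nonzero $\psi$ supported in $(0,1)$, with $|\psi|\le1$ and $\int\psi=\int x\psi=0$. Let $M=\lceil n^{1/(2m+1)}\ell^K\rceil$, where $K$ is chosen below. Divide $[1/4,3/4]$ into $M$ equal cells, and let $\psi_l$ be $\psi$ composed with the increasing affine map of the $l$th cell onto $[0,1]$.

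For $\omega\in\{-1,1\}^M$ put $\Psi=\sum_l\omega_l\psi_l$. With $q(x)=x^2-1/3$, define
\[f_2^0=q+\kappa M^{-m}\Psi,\qquad p(x_1,x_2)=1+\kappa M^{-\gamma}a_1(x_1)\Psi(x_2).\]
For a small constant $\kappa$, we have $f_2^0\in\K_2$ and $\int f_2^0=0$. Also $p\ge1/2$ is a density with uniform marginals and bounded $\gamma$-H\"older constant. So the assumptions hold with a fixed $A$. We draw $\omega$ uniformly at random. It suffices to prove the claim under the resulting joint law, since some value of $\omega$ does at least as well as the average.

The oracle $\tilde f_2$ depends only on $\mathcal D=(X_{i2},y_i)_{i\le n}$, where $y_i=f_2^0(X_{i2})+\epsilon_i$. The law of $X_{i2}$ does not depend on $\omega$. Given $\mathcal D$, the signs are therefore independent, with
\[\E[\omega_l\mid\mathcal D]=\tanh\Big(\kappa M^{-m}\sum_i\psi_l(X_{i2})\{y_i-q(X_{i2})\}\Big).\]
Since $nM^{-2m-1}\le\ell^{-2K}$, all these means are $O(\ell^{1-K})$ with probability tending to one.

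Put $\theta_l=\ip{\tilde f_2-q}{\psi_l}$. We claim that, with probability tending to one,
\begin{equation}\label{theta}
\max_l|\theta_l|\le M^{-m-1/2},\qquad\sum_l|\theta_l|\le\ell^{C_1}M^{-m},
\end{equation}
where $C_1$ does not depend on $K$. Note that $(nM)^{-1/2}$ equals $M^{-m-1}$ up to a power of $\ell$. Lemma \ref{marshall}(ii) and summation by parts give $|\theta_l|\preceq(nM)^{-1/2}+M^{-m-1}$, which proves the first bound.

For the second, the derivative of order $m-1$ of $\tilde f_2-q$ has variation $\preceq1$ on $[1/4,3/4]$, by Lemma \ref{marshall}(i) and the shape constraint. The vanishing moments of $\psi$ give $\sum_l|\int(\tilde f_2-q)\psi_l|\preceq M^{-m}$. By \eqref{count}, replacing these integrals by empirical means changes the sum by an amount
\[\preceq(nM)^{-1/2}\sum_l\|(\tilde f_2-q)\psi_l\|_V\lesssim(nM)^{-1/2}\big(\|\tilde f_2-q\|_V+M\,P_n|\tilde f_2-q|\big).\]
This is $o(M^{-m})$ by Lemma \ref{marshall}(iii), and \eqref{theta} follows.

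Take $K=C_1+2$. Given $\mathcal D$, the sum $\sum_l\omega_l\theta_l$ then has mean $o(M^{-m})$ and variance $o(M^{-2m})$. Hence, with probability tending to one,
\[\ip{\Delta_2}{\Psi}=\sum_l\omega_l\theta_l-\kappa M^{-m}\|\Psi\|_n^2\le-cM^{-m}.\]
Given $(\omega,\mathcal D)$, the variables $a_1(X_{i1})$ are independent with means $\kappa M^{-\gamma}\Psi(X_{i2})/3$. Therefore
\[\ip{\Delta_2}{a_1}=\tfrac\kappa3M^{-\gamma}\ip{\Delta_2}{\Psi}+o_P(n^{-1/2}).\]

The last two terms of \eqref{lower} are $\preceq n^{-1/2}$ in absolute value, by summation by parts and Lemma \ref{marshall}(ii). This is $o(M^{-m-\gamma})$ because $\gamma<1/2$. Finally, Theorem \ref{thm1} and \eqref{prod} give
\[|\ip{D_2}{a_1}|\preceq M^{-\gamma}r_n+n^{-1/4}r_n ,\]
which is $o(M^{-m-\gamma})$ because $\gamma>0$. So \eqref{lower} yields $\ip{D_1}{a_1}\ge cM^{-m-\gamma}$ with probability tending to one. The theorem follows from $\|\hat f_1-\tilde f_1\|_n\ge\|D_1\|_n\ge\ip{D_1}{a_1}$.
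\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The oracle residual $\epsilon-\Delta_j$ is orthogonal to $\tilde f_j=a_j+\Delta_j$, and its inner product with $a_j$ is nonpositive. By \eqref{level} and Lemma \ref{marshall}(iii),
\[0\le-\ip{\epsilon-\Delta_j}{a_j}=\ip{\epsilon-\Delta_j}{\Delta_j}\le\ip{\epsilon}{\Delta_j}\preceq\sqrt{P_n|\Delta_j|/n}\preceq n^{-2/3}.\]
We have $\E[a_1(X_1)\mid X_2]=a_2(X_2)/6$. Given $(X_{i2},\epsilon_i)_i$, the variance of $\ip{\Delta_2}{a_1}$ is at most $\|\Delta_2\|_n^2/n=o_P(1/n)$. Hence
\[\ip{\Delta_2}{a_1}=\tfrac16\ip{\Delta_2}{a_2}+o_P(n^{-1/2})=\tfrac16\ip{\epsilon}{a_2}+o_P(n^{-1/2}).\]
By \eqref{lower}, $\|D_1\|_n+\|D_2\|_n\ge-\frac16\ip{\epsilon}{a_2}+o_P(n^{-1/2})$. Since $\sqrt n\ip{\epsilon}{a_2}$ converges in law to $\mathcal N(0,1/3)$, the claim holds for small $c$.
\end{proof}

\end{document}
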